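\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage[margin=0.70in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{A Short Proof That Strictly Very Strong Interference\\
Does Not Affect the Channel Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2014, Le, Tan and Motani found the second-order capacity region of the
Gaussian interference channel with strictly very strong interference: each
link keeps its single-user dispersion, and the two probabilities of correct
decoding multiply. We give a short, self-contained proof of their theorem.
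Both halves of the proof are expressed through one scalar quantity, the
probability that Gaussian noise leaves a codeword inside a cone around its own
direction. The converse follows by completing a square. The direct part
follows by decoding the interference and subtracting it. The only limit
theorems needed are the law of large numbers and the one-dimensional central
limit theorem. In particular, no single-user coding theorem is assumed.
\end{abstract}

\section{Introduction}
Second-order analysis asks how quickly the best rate at a fixed error
probability approaches capacity. For the additive white Gaussian noise (AWGN)
channel with signal-to-noise ratio $\rho$, the largest size of a length-$n$
code with average error probability at most $\epsilon\in(0,1)$ obeys
\cite{Hayashi,PPV}
\begin{equation}
\log M^*(n,\epsilon,\rho)
=n\sC(\rho)+\sqrt{n\sV(\rho)}\,\Phi^{-1}(\epsilon)+o(\sqrt n).
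\label{eq:p2p}
\end{equation}
Here logarithms are natural, $\Phi$ is the standard Gaussian distribution
function, and the capacity and the dispersion are
\begin{equation}
\sC(\rho)\triangleq\frac12\log(1+\rho),\qquad
\sV(\rho)\triangleq\frac{\rho(\rho+2)}{2(1+\rho)^2}.
\end{equation}

Now let two such links interfere. Carleial \cite{Carleial} observed that
sufficiently strong interference costs nothing at first order, because a
receiver can decode it and remove it. Le, Tan and Motani \cite{LTM} proved that
it also costs nothing at second order, provided that Carleial's inequalities
are strict. The purpose of this paper is to prove their theorem by elementary
means.

\subsection{Prior Work}
The proof in \cite{LTM}, which is also presented in \cite[Ch.~7]{TanBook}, is
the closest earlier work and the only proof known to us. Its converse passes to
codewords of equal energy, establishes a bound of Verd\'u--Han type \cite{VH},
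and evaluates that bound by a multivariate Berry--Esseen theorem. Its direct
part decodes the two messages jointly and involves four information densities.
These are written as functions of a ten-dimensional empirical mean, so that the
central limit theorem for functions of MolavianJazi and Laneman \cite{ML}
applies. One must also bound the ratios between the output densities of
spherical inputs and Gaussian densities. This takes Bessel function estimates
and the density of a sum of two spherical vectors. We retain two ideas from
\cite{LTM}: spherical codebooks, and conditioning on both messages in the
converse.

Our other ingredients also have a history. Cones, the probability $F_n$ defined
below, and its Gaussian behavior near capacity go back to Shannon
\cite{Shannon}; see \cite{YKE} for a refined evaluation of his cone-packing
bound. Comparing the channel law with an auxiliary measure on the decoding sets
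is the method of \cite{VH,Hayashi,PPV}. Vazquez-Vilar \cite{VV} used an
auxiliary Gaussian of adjustable variance and treated the maximal power
constraint directly. Successive cancellation is Carleial's original scheme.
Decoding Gaussian codebooks in non-Gaussian noise was studied by Lapidoth
\cite{Lapidoth}, and at second order, with interfering users, by Scarlett, Tan
and Durisi \cite{STD}. Wu et al.\ \cite{Wu} analyze successive cancellation at
second order for broadcast channels.

\subsection{Our Main Contribution}
The theorem belongs to \cite{LTM}; our contribution is its proof. We give a
converse bound and an achievability bound that have the same leading term at
every blocklength, namely a product of two cone probabilities. Three
observations produce them.
\begin{enumerate}
\item Outside the cone of half-angle $\theta$ around a codeword, the channel
density is at most $(2\pi)^{-n/2}e^{-\|y\|^2\sin^2\theta/2}$. This function
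depends on neither the direction nor the energy of the codeword. Integrating it
gives the converse.
\item A fixed nonzero vector lies in a randomly oriented cone with probability
at most $\sin^{n-1}\theta$. Hence the direct part needs no output density.
\item Strictness leaves a constant angular margin when the interference is
decoded, so the law of large numbers suffices for that step. After
cancellation, the two remaining cone events are exactly independent, so no
multivariate limit theorem is needed.
\end{enumerate}

\subsection{Paper Organization}
Section~\ref{sec:model} sets up the model and the cone notation.
Section~\ref{sec:main} states the theorem and comments on it, and
Section~\ref{sec:refl} considers extensions. The complete proof is in the
appendix, Section~\ref{sec:app}.

\section{System model and problem formulation}\label{sec:model}
Over a block of length $n\ge2$, the Gaussian interference channel (IC) maps
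inputs $X_1,X_2\in\R^n$ to
\begin{align}
Y_1&=h_{11}X_1+h_{21}X_2+Z_1,\\
Y_2&=h_{12}X_1+h_{22}X_2+Z_2.
\end{align}
The gains are positive constants, and $Z_1,Z_2$ are independent standard
Gaussian vectors. Fix powers $P_1,P_2>0$. For $j=1,2$, a code specifies
codewords $x_j(1),\dots,x_j(M_{jn})$ with $\|x_j(m)\|^2\le nP_j$ and a decoder
$g_j:\R^n\to\{1,\dots,M_{jn}\}$. The messages $S_1,S_2$ are independent and
uniform, $X_j=x_j(S_j)$, and the error probability is
\begin{equation}
\epsilon_n\triangleq\Pr\big(g_1(Y_1)\ne S_1\text{ or }g_2(Y_2)\ne S_2\big).
\end{equation}
The parameters of the direct links are
\begin{equation}
\rho_j\triangleq h_{jj}^2P_j,\qquad I_j\triangleq\sC(\rho_j),\qquad
V_j\triangleq\sV(\rho_j).
\end{equation}
In \cite{LTM}, $I_1$ and $I_2$ are called $I_{11}$ and $I_{21}$.

\begin{definition}
Let $\kappa_1,\kappa_2\ge0$. Call $(L_1,L_2)\in\R^2$
\emph{$(\kappa_1,\kappa_2,\epsilon)$-achievable} if some sequence of codes has
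\begin{equation}
\limsup_{n\to\infty}\epsilon_n\le\epsilon,\qquad
\liminf_{n\to\infty}\frac{\log M_{jn}-n\kappa_j}{\sqrt n}\ge L_j\quad(j=1,2).
\label{eq:ach}
\end{equation}
The closure of the set of such pairs is the \emph{second-order capacity region}
$\cL(\kappa_1,\kappa_2,\epsilon)$.
\end{definition}

\begin{definition}
The interference is \emph{strictly very strong} if
\begin{equation}
h_{22}^2<\frac{h_{21}^2}{1+\rho_1}\qquad\text{and}\qquad
h_{11}^2<\frac{h_{12}^2}{1+\rho_2}.
\label{eq:svs}
\end{equation}
\end{definition}

\begin{definition}
For a unit vector $u\in\R^n$, an angle $\theta\in(0,\pi/2)$, a number $r\ge0$
and a standard Gaussian vector $Z$, define the \emph{cone} and the \emph{cone
probability}
\begin{equation}
\cK(u,\theta)\triangleq\{y\in\R^n:\langle y,u\rangle\ge\|y\|\cos\theta\},\qquad
F_n(r,\theta)\triangleq\Pr\big(ru+Z\in\cK(u,\theta)\big).
\end{equation}
For $\kappa>0$, $L\in\R$ and all large $n$, define
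$\theta_n(\kappa,L)\in(0,\pi/2)$ by
\begin{equation}
\sin^n\theta_n(\kappa,L)=\exp(-n\kappa-\sqrt n L).
\label{eq:angle}
\end{equation}
\end{definition}

A vector lies in $\cK(u,\theta)$ exactly when its component along $u$ is at
least $\cot\theta$ times the length of its orthogonal part. Therefore
\begin{equation}
F_n(r,\theta)=\Pr(r+G\ge R\cot\theta),
\label{eq:F}
\end{equation}
where $G\sim\mathcal N(0,1)$, and $R$ is the length of an independent standard
Gaussian vector in $\R^{n-1}$. In particular, $F_n(r,\theta)$ does not depend
on $u$ and is nondecreasing in $r$.

\section{Main result}\label{sec:main}
For given $\kappa_1,\kappa_2\ge0$, put
\begin{equation}
p_j(L)\triangleq
\begin{cases}
1,&\kappa_j<I_j,\\
\Phi\big(-L/\sqrt{V_j}\big),&\kappa_j=I_j,\\
0,&\kappa_j>I_j.
\end{cases}
\label{eq:p}
\end{equation}

\begin{theorem}[Le--Tan--Motani \cite{LTM}]\label{thm}
Assume \eqref{eq:svs}. For all $\epsilon\in(0,1)$ and $\kappa_1,\kappa_2\ge0$,
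\begin{equation}
\cL(\kappa_1,\kappa_2,\epsilon)
=\big\{(L_1,L_2)\in\R^2:\ p_1(L_1)\,p_2(L_2)\ge1-\epsilon\big\}.
\label{eq:main}
\end{equation}
On the boundary of the capacity region, the condition in \eqref{eq:main} reads
as follows.
\begin{enumerate}
\item[i)] If $\kappa_1=I_1$ and $\kappa_2<I_2$:\quad
$\Phi(L_1/\sqrt{V_1})\le\epsilon$.
\item[ii)] If $\kappa_1=I_1$ and $\kappa_2=I_2$:\quad
$\Phi(-L_1/\sqrt{V_1})\,\Phi(-L_2/\sqrt{V_2})\ge1-\epsilon$.
\item[iii)] If $\kappa_1<I_1$ and $\kappa_2=I_2$:\quad
$\Phi(L_2/\sqrt{V_2})\le\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
The two inclusions in \eqref{eq:main} are proved in Sections~\ref{sec:conv}
and~\ref{sec:dir}. The three cases then follow from \eqref{eq:p} and
$\Phi(-t)=1-\Phi(t)$.
\end{proof}

\subsection{Remarks Concerning Theorem~\ref{thm}}
\begin{enumerate}
\item Cases i)--iii) make up Theorem~1 of \cite{LTM}. Formula \eqref{eq:main}
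also covers the cases noted there after the theorem: the region is $\R^2$ if
both $\kappa_j<I_j$, and it is empty if some $\kappa_j>I_j$. The latter is the
strong converse.

\item Condition \eqref{eq:svs} enters only at \eqref{eq:margin}, in the direct
part. Independence of $Z_1$ and $Z_2$ is what produces the product in each of
Lemmas~\ref{lem:conv} and~\ref{lem:dir}.

\item Shannon's exact cone-packing bound can fail when the codewords have
unequal energies \cite[Sec.~IV]{VV}. Lemma~\ref{lem:conv} is a looser bound of
the same kind that holds for all codewords in the power ball. This is why the
usual passage from blocklength $n$ to $n+1$ does not appear.

\item The proof uses neither \eqref{eq:p2p} nor any other result from the works
cited. It yields limits without a rate of convergence, which is all that the
theorem asserts.
\end{enumerate}

\section{Reflections}\label{sec:refl}
Le, Tan and Motani ask under what condition the product formula extends to
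$K\ge3$ pairs. The proof below gives a sufficient one. Let $h_{jk}$ be the gain
from transmitter $j$ to receiver $k$, and let the noises be independent.
Suppose that each receiver $k$ can order its interferers so that every $j\ne k$
satisfies
\begin{equation}
\frac{h_{jk}^2P_j}{1+\rho_k+\sum_{i\ne k:\ i\text{ after }j}h_{ik}^2P_i}>\rho_j.
\label{eq:K}
\end{equation}
Then the region is given by $\prod_{j=1}^Kp_j(L_j)\ge1-\epsilon$. Indeed,
Lemma~\ref{lem:conv} holds with $K$ factors, by iterating \eqref{eq:prod}. In
Lemma~\ref{lem:dir}, each receiver cancels its interferers in the given order,
so the factor $2$ becomes $K$ and there are $K(K-1)$ cross terms. Each cross
term vanishes by the computation leading to \eqref{eq:margin}, with the left
side of \eqref{eq:K} in the role of $\eta$. We do not claim that \eqref{eq:K}
is necessary. At first order, lattice codes succeed under weaker conditions in
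symmetric channels \cite{SVJ}.

Our argument does not settle the case of equality in \eqref{eq:svs}, which is
also excluded in \cite{LTM}. At the corner point the angular margin then
disappears, and the inner product of the two codewords fluctuates on a scale
that matters. Controlling this inner product is the central difficulty in Tan's
recent converse at the corner points of the Gaussian multiple-access channel
\cite{TanMAC}.

\section{Appendix}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm}: Converse Part}\label{sec:conv}
We use the following non-asymptotic bound, proved in Section~\ref{sec:pfconv}.

\begin{lemma}\label{lem:conv}
For every code, every $J\subseteq\{1,2\}$ and all angles
$\theta_j\in(0,\pi/2)$, $j\in J$,
\begin{equation}
1-\epsilon_n\le\prod_{j\in J}F_n(\sqrt{n\rho_j},\theta_j)
+\sum_{j\in J}\frac1{M_{jn}\sin^n\theta_j}.
\label{eq:conv}
\end{equation}
\end{lemma}

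Take a sequence of codes satisfying \eqref{eq:ach}, and fix $\beta>0$. Apply
the lemma with $J=\{j:\kappa_j\ge I_j\}$ and
$\theta_j=\theta_n(\kappa_j,L_j-\beta)$. By \eqref{eq:ach} and
\eqref{eq:angle}, $M_{jn}\sin^n\theta_j\ge e^{\beta\sqrt n/2}$ for large $n$,
so the sum in \eqref{eq:conv} tends to zero. By Lemma~\ref{lem:limit} in
Section~\ref{sec:supp}, the $j$th factor tends to $p_j(L_j-\beta)$. Since
$p_j\equiv1$ for $j\notin J$, we obtain
\begin{equation}
1-\epsilon\le p_1(L_1-\beta)\,p_2(L_2-\beta).
\end{equation}
The functions $p_j$ are continuous, so we may let $\beta\downarrow0$.
Continuity also shows that the right side of \eqref{eq:main} is closed, and
hence it contains $\cL(\kappa_1,\kappa_2,\epsilon)$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm}: Direct Part}\label{sec:dir}
The matching non-asymptotic bound is proved in Section~\ref{sec:pfdir}.

\begin{lemma}\label{lem:dir}
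Let $U_1,U_2$ be uniform on the unit sphere, independent of each other and of
the noises. Let $Y_1,Y_2$ be the outputs for the inputs
$X_j=\sqrt{nP_j}\,U_j$. For all sizes $M_{1n},M_{2n}$ and all angles
$\theta_1,\theta_2\in(0,\pi/2)$, there is a code with
\begin{align}
1-\epsilon_n\ge{}&\prod_{j=1}^2F_n(\sqrt{n\rho_j},\theta_j)
-2\sum_{j=1}^2(M_{jn}-1)\sin^{n-1}\theta_j\nonumber\\
&-\Pr\big(Y_1\notin\cK(U_2,\theta_2)\big)
-\Pr\big(Y_2\notin\cK(U_1,\theta_1)\big).
\label{eq:dir}
\end{align}
\end{lemma}

Suppose that $p_1(L_1)p_2(L_2)\ge1-\epsilon$. This forces $\kappa_j\le I_j$ for
both users. We may assume $\kappa_j>0$, since raising $\kappa_j$ from $0$ to
$I_j/2$ leaves $p_j$ unchanged and only strengthens \eqref{eq:ach}. For large
$n$, choose
\begin{equation}
\theta_j=\theta_n(\kappa_j,L_j),\qquad
M_{jn}=\big\lceil n^{-1}\exp(n\kappa_j+\sqrt nL_j)\big\rceil.
\end{equation}
These sizes meet the rate requirement in \eqref{eq:ach}. By
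Lemma~\ref{lem:limit}, the product in \eqref{eq:dir} tends to
$p_1(L_1)p_2(L_2)$. The sum tends to zero, because
$(M_{jn}-1)\sin^{n-1}\theta_j\le1/(n\sin\theta_j)$ and
$\sin\theta_j\to e^{-\kappa_j}>0$.

It remains to treat the two cross terms. The vectors $X_1,X_2,Z_1$ are
independent and rotationally invariant, so any two of them, say $A$ and $B$,
satisfy
\begin{equation}
\E\langle A,B\rangle^2=\frac{\E\|A\|^2\,\E\|B\|^2}{n}=O(n).
\end{equation}
Thus $\langle A,B\rangle/n\to0$ in probability. Also $\|Z_1\|^2/n\to1$ in
probability. Expanding $Y_1$ gives, in probability,
\begin{equation}
\frac{\langle Y_1,U_2\rangle}{\sqrt n}\to h_{21}\sqrt{P_2},\qquad
\frac{\|Y_1\|^2}{n}\to1+\rho_1+h_{21}^2P_2.
\end{equation}
Put $\eta\triangleq h_{21}^2P_2/(1+\rho_1)$. The first inequality in
\eqref{eq:svs} says that $\eta>\rho_2$. Together with $\kappa_2\le I_2$, this
yields
\begin{equation}
\frac{\langle Y_1,U_2\rangle}{\|Y_1\|}\ \to\ \sqrt{\frac{\eta}{1+\eta}}
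\ >\ \sqrt{\frac{\rho_2}{1+\rho_2}}\ \ge\ \sqrt{1-e^{-2\kappa_2}}
\ =\ \lim_{n\to\infty}\cos\theta_2.
\label{eq:margin}
\end{equation}
Hence $\Pr(Y_1\notin\cK(U_2,\theta_2))\to0$. The other cross term vanishes in
the same way, by the second inequality in \eqref{eq:svs}. Therefore
$\liminf_n(1-\epsilon_n)\ge p_1(L_1)p_2(L_2)\ge1-\epsilon$, and $(L_1,L_2)$ is
achievable.\hfill$\square$

\subsection{Supporting lemma}\label{sec:supp}
Both parts used the following limit, which is where the dispersion arises.

\begin{lemma}\label{lem:limit}
For $\rho>0$, $\kappa>0$ and $L\in\R$,
\begin{equation}
\lim_{n\to\infty}F_n\big(\sqrt{n\rho},\theta_n(\kappa,L)\big)=
\begin{cases}
1,&\kappa<\sC(\rho),\\
\Phi\big(-L/\sqrt{\sV(\rho)}\big),&\kappa=\sC(\rho),\\
0,&\kappa>\sC(\rho).
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Let $c_n\triangleq\cot\theta_n(\kappa,L)=(e^{2\kappa+2L/\sqrt n}-1)^{1/2}$,
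which tends to $c\triangleq(e^{2\kappa}-1)^{1/2}$. By \eqref{eq:F}, the
probability in question equals
\begin{equation}
\Pr\Big(G-c_n(R-\sqrt n)\ \ge\ \sqrt n\,(c_n-\sqrt\rho)\Big).
\label{eq:event}
\end{equation}
Since $R^2$ is a sum of $n-1$ independent variables of mean $1$ and variance
$2$, the central limit theorem and the law of large numbers give
\begin{equation}
R-\sqrt n=\frac{(R^2-n)/\sqrt n}{1+R/\sqrt n}\ \to\ \mathcal N(0,1/2)
\end{equation}
in distribution. As $G$ is independent of $R$, the left side of the inequality
in \eqref{eq:event} converges in distribution to $\mathcal N(0,1+c^2/2)$.

The right side tends to $-\infty$ if $\kappa<\sC(\rho)$, and to $+\infty$ if
$\kappa>\sC(\rho)$. If $\kappa=\sC(\rho)$, then $c^2=\rho$ and the right side
is
\begin{equation}
\frac{\sqrt n\,(1+\rho)(e^{2L/\sqrt n}-1)}{c_n+\sqrt\rho}
\ \to\ \frac{(1+\rho)L}{\sqrt\rho}.
\end{equation}
Dividing by the limiting standard deviation $\sqrt{1+\rho/2}$ gives
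$L/\sqrt{\sV(\rho)}$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:conv}}\label{sec:pfconv}
If $u$ is a unit vector, $r\ge0$ and $y\notin\cK(u,\theta)$, then
\begin{equation}
\|y-ru\|^2\ge\|y\|^2-2r\|y\|\cos\theta+r^2
=\|y\|^2\sin^2\theta+(r-\|y\|\cos\theta)^2.
\end{equation}
So, outside the cone, the density of $ru+Z$ is at most
\begin{equation}
\psi_\theta(y)\triangleq(2\pi)^{-n/2}e^{-\|y\|^2\sin^2\theta/2},
\qquad\text{where}\quad
\int_{\R^n}\psi_\theta(y)\,\mathrm dy=\frac1{\sin^n\theta}.
\end{equation}
Any $x$ with $\|x\|^2\le n\rho$ can be written as $ru$ with
$0\le r\le\sqrt{n\rho}$, and $F_n$ is nondecreasing in $r$. Splitting a
measurable set $D$ into its parts inside and outside the cone, we get
\begin{equation}
\Pr(x+Z\in D)\le F_n(\sqrt{n\rho},\theta)+\int_D\psi_\theta(y)\,\mathrm dy.
\label{eq:split}
\end{equation}

Let $q_j(m_1,m_2)$ be the probability that receiver $j$ is correct when the
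messages are $(m_1,m_2)$. Suppose that $1\in J$. Receiver $1$ is correct
exactly when $h_{11}x_1(m_1)+Z_1$ lies in
\begin{equation}
D(m_1,m_2)\triangleq\{y:\ g_1(y+h_{21}x_2(m_2))=m_1\}.
\end{equation}
By \eqref{eq:split}, $q_1\le a_1+e_1$, where
$a_1\triangleq F_n(\sqrt{n\rho_1},\theta_1)$ is a constant and
$e_1(m_1,m_2)\triangleq\int_{D(m_1,m_2)}\psi_{\theta_1}$. For each fixed $m_2$,
the sets $D(m_1,m_2)$ partition $\R^n$. Hence the average of $e_1$ over the
message pairs is $1/(M_{1n}\sin^n\theta_1)$. If $2\in J$, define $a_2$ and
$e_2$ symmetrically.

Once the messages are fixed, the two decisions are functions of the independent
noises $Z_1$ and $Z_2$. Thus $1-\epsilon_n$ is the average of $q_1q_2$. For
$J=\{1,2\}$, the facts $q_2\le1$ and $a_1\le1$ give
\begin{equation}
q_1q_2\le a_1q_2+e_1\le a_1a_2+e_1+e_2,
\label{eq:prod}
\end{equation}
and averaging proves \eqref{eq:conv}. For $J=\{j\}$, average
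$q_1q_2\le q_j\le a_j+e_j$ instead. For empty $J$, the bound says
$1-\epsilon_n\le1$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:dir}}\label{sec:pfdir}
Let $U$ be uniform on the unit sphere and let $y\ne0$ be fixed. We may take
$U=Z/\|Z\|$, and then $y\in\cK(U,\theta)$ is the same event as
$Z\in\cK(y/\|y\|,\theta)$. By \eqref{eq:F} with $r=0$, and since
$\Pr(G\ge t)\le e^{-t^2/2}$ for $t\ge0$,
\begin{equation}
\Pr\big(y\in\cK(U,\theta)\big)=\Pr(G\ge R\cot\theta)
\le\E\,e^{-R^2\cot^2\theta/2}=(1+\cot^2\theta)^{-(n-1)/2}=\sin^{n-1}\theta.
\label{eq:cap}
\end{equation}

\emph{a) Codebooks.} Draw independent uniform unit vectors $U_j(m)$ for $j=1,2$
and $1\le m\le M_{jn}$. Set $x_j(m)=\sqrt{nP_j}\,U_j(m)$.

\emph{b) Decoders.} Let $d_j(y)$ be the index $m$ with
$y\in\cK(U_j(m),\theta_j)$ if there is exactly one such index, and let
$d_j(y)=1$ otherwise. Each receiver decodes the interference, subtracts it, and
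decodes its own message:
\begin{equation}
g_1(y)=d_1\big(y-h_{21}x_2(d_2(y))\big),\qquad
g_2(y)=d_2\big(y-h_{12}x_1(d_1(y))\big).
\end{equation}

\emph{c) Error probability.} Fix the messages $(m_1,m_2)$. Write
$U_j=U_j(m_j)$ and $T_j=h_{jj}x_j(m_j)+Z_j=\sqrt{n\rho_j}\,U_j+Z_j$. Both
receivers are correct if
\begin{equation}
d_2(Y_1)=m_2,\qquad d_1(Y_2)=m_1,\qquad d_1(T_1)=m_1,\qquad d_2(T_2)=m_2.
\end{equation}
Each of these four equalities holds if the vector being tested lies in the cone
of the transmitted codeword and in no other cone of that codebook.

The vectors $Y_1,Y_2,T_1,T_2$ are almost surely nonzero. They are functions of
$(U_1,U_2,Z_1,Z_2)$, so they are independent of the codewords that were not
sent. Each codebook is used in two tests. By \eqref{eq:cap} and the union
bound, the probability that some test meets a wrong cone is at most
$2\sum_j(M_{jn}-1)\sin^{n-1}\theta_j$.

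The pairs $(U_1,Z_1)$ and $(U_2,Z_2)$ are independent, so the events
$T_j\in\cK(U_j,\theta_j)$ for $j=1,2$ both occur with probability exactly
$\prod_jF_n(\sqrt{n\rho_j},\theta_j)$. Subtract from this the probability of
meeting a wrong cone and the probabilities that $Y_1$ or $Y_2$ misses the
correct cone. This shows that, for every message pair, the success probability
averaged over the codebooks is at least the right side of \eqref{eq:dir}. The
same is true after averaging over the messages, so some pair of codebooks
satisfies \eqref{eq:dir}.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{Hayashi} M.~Hayashi, ``Information spectrum approach to second-order
coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55,
no.~11, 2009.

\bibitem{PPV} Y.~Polyanskiy, H.~V.~Poor, and S.~Verd\'u, ``Channel coding rate
in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56,
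no.~5, 2010.

\bibitem{Carleial} A.~B.~Carleial, ``A case where interference does not reduce
capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~5, 1975.

\bibitem{LTM} S.-Q.~Le, V.~Y.~F.~Tan, and M.~Motani, ``A case where
interference does not affect the channel dispersion,'' \emph{IEEE Trans. Inf.
Theory}, vol.~61, no.~5, 2015; arXiv:1404.0255.

\bibitem{TanBook} V.~Y.~F.~Tan, ``Asymptotic estimates in information theory
with non-vanishing error probabilities,'' \emph{Found. Trends Commun. Inf.
Theory}, vol.~11, 2014; arXiv:1504.02608.

\bibitem{VH} S.~Verd\'u and T.~S.~Han, ``A general formula for channel
capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, 1994.

\bibitem{ML} E.~MolavianJazi and J.~N.~Laneman, ``A second-order achievable
rate region for Gaussian multi-access channels via a central limit theorem for
functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~12, 2015.

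\bibitem{Shannon} C.~E.~Shannon, ``Probability of error for optimal codes in a
Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, 1959.

\bibitem{YKE} R.~C.~Yavas, V.~Kostina, and M.~Effros, ``Third-order analysis of
channel coding in the small-to-moderate deviations regime,'' arXiv:2203.01418.

\bibitem{VV} G.~Vazquez-Vilar, ``Error probability bounds for Gaussian channels
under maximal and average power constraints,'' arXiv:1907.03163.

\bibitem{Lapidoth} A.~Lapidoth, ``Nearest neighbor decoding for additive
non-Gaussian noise channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5,
1996.

\bibitem{STD} J.~Scarlett, V.~Y.~F.~Tan, and G.~Durisi, ``The dispersion of
nearest-neighbor decoding for additive non-Gaussian channels,''
arXiv:1512.06618.

\bibitem{Wu} Z.~Wu, L.~Bai, J.~Xu, L.~Zhou, and M.~Motani, ``The dispersion of
broadcast channels with degraded message sets using Gaussian codebooks,''
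arXiv:2410.17540.

\bibitem{SVJ} S.~Sridharan, A.~Jafarian, S.~Vishwanath, and S.~A.~Jafar,
``Capacity of symmetric $K$-user Gaussian very strong interference channels,''
arXiv:0808.2314.

\bibitem{TanMAC} V.~Y.~F.~Tan, ``Second-order asymptotics for the Gaussian
multiple-access channel at corner points,'' arXiv:2608.18231.
\end{thebibliography}
\end{document}
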